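\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\lie}{{\mathfrak g}}
\newcommand{\hf}{{\mathfrak h}}
\newcommand{\qf}{{\mathfrak q}}
\newcommand{\gau}{{\cal G}}
\newcommand{\Flat}{{\cal F}}
\newcommand{\Cen}{{\cal C}}
\newcommand{\Orb}{{\cal O}}
\newcommand{\Har}{{\cal H}}
\newcommand{\Sl}{{\cal S}}
\newcommand{\Tube}{{\cal T}}
\newcommand{\diff}{{\rm d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\pf}{\noindent{\it Proof:}~}
\newcommand{\qed}{\hspace*{0.1cm}\hfill\rule[0.3mm]{2mm}{2mm}\medskip}

\begin{document}

\title{\bf Localization of the Yang-Mills Vacuum\\ on Nongeneric Gauge Orbit Strata}
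\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The weak coupling limit of Hamiltonian lattice gauge theory is determined for every compact connected semisimple gauge group and for space manifolds $\Sigma\times{\rm T}^k$, where $\Sigma$ is a closed oriented surface of positive genus. It is shown that all low-lying states concentrate on the most singular strata of the gauge orbit space, the flat connections stabilized by the whole group. Their excitation energies are asymptotic to $g^{2/3}$ times those of a matrix Hamiltonian attached to these strata. The energies of electric flux are $\exp(-(S+o(1))/g)$, where $S$ is a distance between the strata. As an application, a non-Gaussian scaling limit with a mass gap is obtained for pure Yang-Mills theory on the spatial $3$-torus, when the lattice is refined and the coupling decreases like a high power of the spacing. In this regime the leading order of L\"uscher's prediction for the spectrum is proved.
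\end{abstract}

\tableofcontents

\section{Introduction}

The configuration space of a non-abelian gauge theory, the space of gauge orbits, is not a manifold. Kondracki and Rogulski \cite{KoRo} showed that it is stratified by orbit types. Rudolph, Schmidt and Volobuev \cite{RSV} determined the strata for gauge group $\SU n$ in dimension at most four. Their work was motivated by a question which a classification cannot settle: does the quantum theory notice the nongeneric strata? In particular, they pointed to the possibility that quantum states localize there, as suggested by the models of Emmrich and R\"omer \cite{ER}.

There are reasons to expect either answer. On a lattice the nongeneric strata have measure zero. On a surface of genus at least two, the Euclidean Yang-Mills measure spreads in the semiclassical limit over the irreducible flat connections \cite{Fo}; see \cite{DN} for recent work on this limit. A quantum theory which keeps track of the strata was built in \cite{HRS} and worked out for a single plaquette. On the other hand, L\"uscher \cite{Lu} argued by formal perturbation theory that on a small $3$-torus the low-lying states sit at the central flat connections and have energies of order $g^{2/3}$. Van Baal and Koller \cite{BK} computed the tunnelling between these points by WKB methods. To our knowledge neither prediction has been proved, even on a fixed lattice. Simon \cite{Si1} proved that the effective Hamiltonian has discrete spectrum. The semiclassical theory of Schr\"odinger operators treats isolated wells \cite{Si2} and smooth manifolds of minima \cite{HS}. Here the minima form a singular variety, and the states go to its worst points.

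We answer the question for the Kogut-Susskind Hamiltonian \cite{KS} at weak coupling. The gauge group is any compact connected semisimple group. Space is any cell decomposition of a closed oriented surface of positive genus, multiplied by any number of circles. This includes all such surfaces in $2+1$ dimensions and the torus in $3+1$ dimensions. The results are as follows.
\begin{itemize}
\item All low-lying states concentrate within distance of order $g^{2/3}$ of the flat strata with maximal stabilizer. Their energies are determined by the quadratic singularity at these strata (Theorem \ref{Tmain}). This holds even when almost all classical vacua are generic.
\item The energies of electric flux are $\exp(-(S+o(1))/g)$, with $S$ given by a variational problem on the flat connections (Theorem \ref{Ttunnel}).
\item On cubic tori the estimates for the first result are polynomial in the lattice size. They yield a non-Gaussian scaling limit with a mass gap (Theorem \ref{Tlimit}).
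\end{itemize}
The last statement concerns couplings which decrease like a power of the lattice spacing. Chatterjee \cite{Ch} obtained a Gaussian limit of Yang-Mills-Higgs theory in a regime of this kind. We do not construct the continuum theory at fixed physical volume, and we prove nothing about the mass gap in infinite volume.

The proof combines a lower bound of Melin's type \cite{Me}, valid without any assumption on the variety of minima, with the diamagnetic inequality \cite{BFS} and with Agmon's weighted estimates \cite{Ag}. The idea that the zero-point energy selects the vacuum is taken from \cite{Lu}.

The paper is organized as follows. Section \ref{Smodel} fixes the model. In Section \ref{Sred} the ground state problem is reduced to the minimization of the zero-point energy, which is carried out in Section \ref{Sflat}. Section \ref{Snbhd} describes the neighbourhood of the minimizing strata. Localization and the spectrum are treated in Section \ref{Sspec}, and tunnelling in Section \ref{Stunnel}. Section \ref{Sex} contains examples, and Section \ref{Slimit} the scaling limit.

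\section{Gauge Orbit Types and the Lattice Hamiltonian}
\label{Smodel}

Let $G\subseteq{\rm U}n$ be closed, connected and semisimple, with Lie algebra $\lie$ and centre $Z$. Matrices carry the scalar product ${\rm Re}\Tr X^\ast Y$, which induces a bi-invariant metric on $G$.

A {\it lattice} $\Lambda$ is a finite connected $2$-complex with oriented edges, whose $2$-cells, the plaquettes, are attached along closed edge paths. A cell decomposition of a manifold is replaced by its $2$-skeleton. A {\it product lattice} is the product of a cell decomposition of a closed oriented surface $\Sigma$ of genus $s\geq1$ with $k\geq0$ cycle graphs. The main example is the {\it cubic torus} $(\ZZ/N)^d$, $d=k+2$.

The connections form the manifold $Q=G^{\rm edges}$. The group $\gau=G^{\rm vertices}$ acts isometrically on $Q$ by $(\gamma\cdot U)_e=\gamma_xU_e\gamma_y^{-1}$, where $e$ runs from $x$ to $y$. As in the continuum \cite[\S3]{RSV}, the stabilizer of $U$ is isomorphic to the centralizer of its holonomy group. Let $U_p$ be the holonomy around the plaquette $p$, and put
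$$
w(U)=\Big(\sum\nolimits_p|U_p-1|^2\Big)^{1/2}\,,\qquad \Flat=\{U\in Q~|~w(U)=0\}\,.
$$
Thus $\Flat$ is the set of flat connections. The Hamiltonian is
\begin{equation}\label{GH}
H=-\frac{g^2}{2}\Delta+\frac{w^2}{2g^2}\,,
\end{equation}
and $\hf$ denotes its quadratic form. Physical states are the $\gau$-invariant elements of $L^2(Q)$. The lowest eigenvalue $E_0$ of $H$ on the whole of $L^2(Q)$ is simple, with a positive normalized eigenfunction $\psi_0$. Hence $\psi_0$ is invariant under all symmetries of $H$ which come from isometries of $Q$. In particular, it is physical.

Every $Z$-valued $1$-cocycle $z$ is a flat connection with stabilizer $G$. Its orbit $\Orb_z$ determines, and is determined by, the class of $z$ in the finite group $\Gamma=H^1(\Lambda,Z)$. We call these orbits the {\it central strata}. For $G=\SU n$ they correspond to the orbit types with $J=(1|n)$ in \cite[\S5.10]{RSV}. Let $\Cen$ be their union and let
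$$
r(U)={\rm dist}(U,\Cen)\,.
$$
Edgewise multiplication by $z$ preserves $H$. Accordingly, the physical states split into sectors of {\it electric flux} \cite{tH}, labelled by the characters $\chi$ of $\Gamma$ and defined by $\psi(zU)=\chi(z)\psi(U)$. Let $E_0^\chi\leq E_1^\chi\leq\cdots$ be the eigenvalues of $H$ in the sector $\chi$, repeated according to multiplicity.

Let $C^i$ be the Euclidean space of $\lie$-valued $i$-cochains and let $\diff$ be the coboundary. Right invariant vector fields identify the tangent spaces of $Q$ with $C^1$. Let $F_p(U)$ be the orthogonal projection of $U_p-1$ to $\lie$. This defines a smooth gauge covariant map $F:Q\to C^2$ with
\begin{equation}\label{GFw}
|F|\leq w\,,\qquad w^2=|F|^2+O(w^4)\,.
\end{equation}
Let $D=D(U):C^1\to C^2$ be its derivative. For flat $U$, this is the coboundary with coefficients in the local system $\Ad U$. We define the {\it zero-point energy} by
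\begin{equation}\label{GV}
V(U)=\tfrac12\Tr\,(D^TD)^{1/2}\,,\qquad V_0=V(1)\,.
\end{equation}
It is a Lipschitz function on $Q$, invariant under $\gau$ and under the cocycles $z$.

\paragraph{Convention on Constants}
Constants $C$, $c>0$, and those implied by $O(\cdot)$, may depend on $G$, $\Lambda$ and the number $j$ of an eigenvalue, but not on $g$. {\it On the cubic torus, all of $C$, $1/c$ and the implied constants are bounded by $C'N^\kappa$, and `$g$ small' means $g\leq(C'N^\kappa)^{-1}$.} Here $\kappa$ depends only on $G$ and $d$, and $C'$ only on $G$, $d$ and $j$. The reason is that all constants are built, in a fixed number of steps, from the following data: the dimensions of the $C^i$, the diameters of $\Lambda$ and $Q$, the derivatives of the $U_p$ up to a fixed order, and the inverse of the least nonzero singular value of $\diff$. The last one is at most $N$, by Fourier transformation. The few estimates which need more than this are proved separately for the cubic torus. The convention does not apply to Lemma \ref{Lgauss}, Theorem \ref{Tgeneral} and Section \ref{Stunnel}, where the lattice is fixed.

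\medskip
We shall carry out the following

\medskip\noindent
{\bf Programme}\\[0.5ex]
{\bf Step 1}\quad Reduction of the ground state problem to the minimization of $V$ on $\Flat$.\\
{\bf Step 2}\quad Determination of the minimizers.\\
{\bf Step 3}\quad Determination of the singularity of $V$ at the minimizers.\\
{\bf Step 4}\quad Derivation of the spectrum.\\
{\bf Step 5}\quad Computation of the tunnelling between the minimizers.

\section{Reduction to the Zero-Point Energy}
\label{Sred}

In this section $\Lambda$ is arbitrary. For any real vector field $X$ on $Q$, integration by parts gives
\begin{equation}\label{Gsquare}
\hf(\psi)=\int\frac{|g^2\nabla\psi+X\psi|^2}{2g^2}
+\int\Big(\frac12\,{\rm div}X+\frac{w^2-|X|^2}{2g^2}\Big)|\psi|^2\,.
\end{equation}

\begin{Proposition}\label{Plower}
For $g\leq1$ one has, in the sense of forms on $L^2(Q)$,
$$
H\;\geq\;V+\frac{w^2}{4g^{3/2}}-Cg^{1/2}\,.
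$$
\end{Proposition}
\pf Put $\eta=g^{1/2}$, $T=D^T(DD^T+\eta^2)^{-1/2}$ and $X=(1-\eta)TF$. Since $\|T\|\leq1$, we have $w^2-|X|^2\geq\eta w^2$.

The matrix $T$ is a block of $f(\hat D)$, where $f(x)=x(x^2+\eta^2)^{-1/2}$ and $\hat D$ is the symmetric matrix with off-diagonal blocks $D^T$ and $D$. A Lipschitz function, applied to symmetric matrices, keeps its Lipschitz constant with respect to the Hilbert-Schmidt norm. Hence the first derivatives of $T$ are $O(1/\eta)$. Right invariant vector fields are divergence free, so that
$$
{\rm div}X=(1-\eta)\Tr(TD)+O(w/\eta)\,.
$$
A singular value $\sigma$ of $D$ contributes $\sigma^2(\sigma^2+\eta^2)^{-1/2}\geq\sigma-\eta$ to $\Tr(TD)$. Now \eqref{Gsquare} yields
$$
H\geq V-Cg^{1/2}-Cwg^{-1/2}+\tfrac12w^2g^{-3/2}\,.
$$
Finally, $Cwg^{-1/2}\leq\frac14w^2g^{-3/2}+C^2g^{1/2}$.
\qed

Next we construct trial states. Let $u$ be the function $e^{-|\xi|^2/2}$ on $C^1$, cut off smoothly between $|\xi|=\frac12g^{-1/200}$ and $|\xi|=g^{-1/200}$, and normalized in $L^2$. Let $\xi$ be a random vector with density $u^2$. For $U\in\Flat$ put
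$$
B_U=g\,(D^TD+g)^{-1/4}\,,
$$
and let $\rho_U$ be the density of the random connection $\exp(B_U\xi)\,U$.

\begin{Lemma}\label{Lgauss}
As $g\to0$, $\hf(\sqrt{\rho_U})=V(U)+o(1)$, uniformly in $U\in\Flat$.
\end{Lemma}
\pf We have $\|B_U\|\leq g^{3/4}$. In the coordinates $A\mapsto\exp(A)U$, metric and volume are Euclidean up to factors $1+O(|A|^2)$. The covariance of $\xi$ is $\frac12+o(1)$. So the kinetic energy is $\frac14g^2\Tr B_U^{-2}+o(1)$. Since $w=|DA|+O(|A|^2)$, the potential energy is $\frac14g^{-2}\Tr(DB_U^2D^T)+o(1)$. Each of the two equals $\frac12V(U)+o(1)$.
\qed

\begin{Theorem}\label{Tgeneral}
On any lattice, $E_0\to\min_\Flat V$ as $g\to0$. Every weak limit of the measures $\psi_0^2\,dU$ is supported on the flat connections which minimize $V$.
\end{Theorem}
\pf By Proposition \ref{Plower} and Lemma \ref{Lgauss},
$$
\int\Big(V+\frac{w^2}{4g^{3/2}}\Big)\psi_0^2-Cg^{1/2}\leq E_0\leq\min\nolimits_\Flat V+o(1)\,.
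$$
Hence every weak limit is supported on $\Flat$, and the mean of $V$ with respect to it is at most $\min_\Flat V$. Both assertions follow.
\qed

This concludes Step 1. From now on $\Lambda$ is a product lattice.

\section{The Zero-Point Energy of Flat Connections}
\label{Sflat}

\begin{Proposition}\label{Pdia}
If $U\in\Flat$ and $U\notin\Cen$, then $V(U)>V_0$. On the cubic torus, $V(U)-V_0\geq c\,r(U)$ for all $U\in\Flat$.
\end{Proposition}
\pf Let $\Delta_i$ be the Hodge Laplacian on $i$-cochains with coefficients in $\Ad U$, and put $\Theta_U(t)=\Tr e^{-t\Delta_1}-\Tr e^{-t\Delta_0}$. The Hodge decomposition gives $2V(U)=\Tr\Delta_1^{1/2}-\Tr\Delta_0^{1/2}$. Since $\sqrt x=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-tx})t^{-3/2}dt$,
\begin{equation}\label{Gheat}
V(U)-V_0=\frac1{4\sqrt\pi}\int_0^\infty\big(\Theta_1(t)-\Theta_U(t)\big)\,t^{-3/2}\,dt\,.
\end{equation}

The holonomies around the $k$ circles commute with all holonomies. Decomposing $\lie\otimes{\mathbb C}$ into their joint eigenspaces, we write the local system as a sum of exterior tensor products of a unitary local system $W$ on $\Sigma$ with one of rank one on ${\rm T}^k$. For one summand, let $a_i(t)$ be the heat trace on $i$-cochains of $\Sigma$, and let $b(t)$ be the heat trace on $0$-cochains of ${\rm T}^k$. The heat trace on $1$-cochains of ${\rm T}^k$ is $kb$, because the two Laplacians of a cycle graph are isospectral. Moreover, $a_0-a_1+a_2=(2-2s)\,{\rm rk}\,W$. Therefore
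\begin{equation}\label{Gtheta}
\Theta_U=\sum\big(a_1+(k-1)a_0\big)\,b=\sum\big(a_2+ka_0+(2s-2)\,{\rm rk}\,W\big)\,b\,,
\end{equation}
where the sums run over the summands.

Each of $a_0$, $a_2$, $b$ is the heat trace of a graph Laplacian with a unitary connection. For $a_2$ the graph is the dual graph of $\Sigma$. Such a trace is a sum over closed walks of nonnegative weights times traces of holonomies. Hence it is at most the rank times the untwisted trace. This is the diamagnetic inequality. Since $s\geq1$, each of the three terms in \eqref{Gtheta} is largest for $U=1$.

The first term is $\Tr e^{-tL_U}$, where $L_U$ is the twisted Laplacian of the product of the dual graph with the cycles. Thus
$$
\Theta_1-\Theta_U\geq\Tr e^{-tL_1}-\Tr e^{-tL_U}\geq0\,.
$$
The kernel of $L_U$ consists of the parallel sections. It has dimension $\dim G$ if $U\in\Cen$, and smaller dimension otherwise. Let $U\notin\Cen$. Let $\lambda>0$ be the eigenvalue of $L_U$ with number $\dim G$, counted from below and starting with one, and let $\ell$ be the size of the matrix $L_U$. For $t\geq t_0=\lambda^{-1}\log(2\ell)$ we have $\Tr e^{-tL_U}\leq\dim G-\frac12$, whereas $\Tr e^{-tL_1}\geq\dim G$. So \eqref{Gheat} gives
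$$
V(U)-V_0\geq(4\sqrt\pi)^{-1}t_0^{-1/2}>0\,.
$$

On the cubic torus, let $h_1,\dots,h_d$ be the holonomies around the cycles. Let $(e^{i\theta_1},\dots,e^{i\theta_d})$, $|\theta_l|\leq\pi$, run through the joint eigenvalues of the $\Ad h_l$. The eigenvalues of $L_U$ are
$$
\sum\nolimits_l4\sin^2\frac{2\pi p_l+\theta_l}{2N}\,,\qquad p\in(\ZZ/N)^d\,.
$$
Let $\theta_\ast$ be the largest of all the $|\theta_l|$. Fewer than $\dim G$ eigenvalues lie below $4\sin^2(\theta_\ast/2N)$, so that $\lambda\geq c\,\theta_\ast^2$. Each $h_l$ is within $O(\theta_\ast)$ of $Z$. In a suitable gauge all edge variables are $1$ or one of the $h_l$. Hence $r(U)=O(\theta_\ast)$, and the second assertion follows.
\qed

\section{The Neighbourhood of the Central Strata}
\label{Snbhd}

By symmetry it suffices to consider the orbit $\Orb_1$ of the trivial connection.

\subsection{A Slice}

Let $\Sl=\ker\diff^T\subseteq C^1$, and let $\Har=\Sl\cap\ker\diff$ be the space of harmonic cochains. We write $A\in\Sl$ as $A=a+b$, with $a\in\Har$ and $b\perp\Har$.

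\begin{Lemma}\label{Lslice}
There is $c>0$ such that the $c$-neighbourhoods of the central strata are disjoint, and such that the following holds. Every $U$ in the neighbourhood of $\Orb_1$ is gauge equivalent to $\exp A$, where $A\in\Sl$ and $|A|=r(U)$. The cochain $A$ is unique up to $\Ad G$. For gauge invariant functions,
\begin{equation}\label{Gslice}
dU=c_\ast\big(1+O(|A|)\big)\,dA\,,\qquad|\nabla\psi|^2=\big(1+O(|A|)\big)\,|\partial_A\psi|^2\,.
\end{equation}
Here $c_\ast$ is a normalization factor, which is exempt from our convention.
\end{Lemma}
\pf Two central strata are distinguished by the holonomy along a loop of length $O(1)$. This gives disjointness. A shortest geodesic from $U$ to $\Orb_1$ is normal to the orbit. This gives the existence of $A$.

Consider the map $(\zeta,A)\mapsto\exp\zeta\cdot\exp A$, where $A\in\Sl$ and $\zeta\in C^0$ has sum zero. Its derivative at the origin is $(\zeta,A)\mapsto A-\diff\zeta$, and this has an inverse of norm $O(1)$. So the map is a diffeomorphism on a ball of radius $c$. Suppose that $\gamma\cdot\exp A=\exp A'$ with $A$ and $A'$ small. Since $\Lambda$ is connected, $\gamma$ is within $O(|A|+|A'|)$ of a constant. Taking the barycentre $\gamma_0$ of its values, we write $\gamma=\exp(\zeta)\gamma_0$ with $\zeta$ small and of sum zero. Then injectivity gives $\zeta=0$ and $A'=\Ad(\gamma_0)A$.

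Finally, the derivative at $(0,A)$ differs by $O(|A|)$ from that at the origin, and $\diff\zeta\perp\Sl$. This implies \eqref{Gslice}.
\qed

\subsection{The Matrix Hamiltonian}

The Baker-Campbell-Hausdorff formula gives
\begin{equation}\label{GBCH}
F(\exp A)=\diff A+q(A)+O(|A|^3)\,.
\end{equation}
Here $q$ is quadratic and built from commutators, and the remainder has derivative $O(|A|^2)$. The logarithms of the $U_p$ have the same expansion, because the square of an element of $\lie$ is Hermitian and hence orthogonal to $\lie$. In particular, on the slice,
\begin{equation}\label{Gb}
|b|=O(w+|A|^2)\,.
\end{equation}
Let $\Pi_0$ be the orthogonal projection of $C^2$ onto ${\rm im}\,\diff$, and define
$$
\mu(a)=(1-\Pi_0)\,q(a)\,,\qquad a\in\Har\,.
$$
We identify $({\rm im}\,\diff)^\perp$ with $H^2(\Lambda,\RR)\otimes\lie$. It is well known that $\mu$ is then given by the cup product \cite{Go}. That is, for an orthonormal basis $e_i$ of the real harmonic cochains,
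\begin{equation}\label{Gcup}
\mu\Big(\sum e_i\otimes a_i\Big)=\sum_{i<l}(e_i\smile e_l)\otimes[a_i,a_l]\,.
\end{equation}
On the cubic torus, $a$ is constant on the edges of each direction, and $\mu(a)$ equals $[a_i,a_l]$ on the plaquettes in the $(i,l)$-plane. We define operators on $L^2(\Har)$ by
\begin{equation}\label{GK}
K_g=-\frac{g^2}2\Delta+\frac{|\mu(a)|^2}{2g^2}\,,\qquad K_\Lambda=K_1\,.
\end{equation}
The substitution $a=g^{2/3}x$ transforms $K_g$ into $g^{2/3}K_\Lambda$.

\begin{Lemma}\label{LK}
One has $\|\mu'(a)\|\geq c|a|$ and $K_g\geq c|a|$. The operator $K_\Lambda$ has compact resolvent.
\end{Lemma}
\pf The cup product on $H^1(\Sigma\times{\rm T}^k,\RR)$ has no radical, and $H^2$ of this manifold injects into $H^2(\Lambda,\RR)$. Since $\lie$ has trivial centre, \eqref{Gcup} shows that the linear map $a\mapsto\mu'(a)$ is injective. On the cubic torus this map does not depend on $N$, up to a power of $N$ from the norms. This proves the first inequality.

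For the second one we follow \cite{Si1}. The map $\mu$ is affine in each $a_i$. If the other variables are frozen and their kinetic energy is dropped, $K_g$ becomes a harmonic oscillator, possibly with vanishing frequencies. Its energy is at least $\frac12\|\partial\mu/\partial a_i\|$. Averaging over $i$ gives $K_g\geq c|a|$. Hence $K_\Lambda\geq-\frac14\Delta+\frac12c|a|$, which implies compactness.
\qed

Let $\varepsilon_0<\varepsilon_1\leq\varepsilon_2\leq\cdots$ be the eigenvalues of $K_\Lambda$ on $\Ad G$-invariant functions. The first inequality is strict because the ground state is simple.

\subsection{The Cusp of the Zero-Point Energy}

We have $D(\exp A)=\diff+O(|A|)$. So, in a $c$-neighbourhood of $\Orb_1$, the eigenvalues of $DD^T$ which continue the nonzero eigenvalues of $\diff\diff^T$ are separated from the others by a gap. Let $\Pi$ be the spectral projection onto the former, and put
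$$
M=\Pi\,(DD^T)^{-1/2}\,,\qquad V_+=\tfrac12\Tr(D^TMD)\,.
$$
Both $\Pi$ and $M$ are gauge covariant and are given by contour integrals of the resolvent. Hence they are smooth, with first and second derivatives $O(1)$. Let $M_0$ be the value of $M$ at $U=1$.

The function $V_+(\exp A)$ is smooth and $\Ad G$-invariant on the slice. Since $G$ is semisimple, $\Sl$ carries no invariant linear form. Thus
\begin{equation}\label{GVplus}
V_+(\exp A)=V_0+O(|A|^2)\,.
\end{equation}

\begin{Proposition}\label{Pcusp}
On all of $Q$ one has $V-V_0\geq c\,r-Cw$.
\end{Proposition}
\pf First let $U=\exp A$ lie in the slice. Then $V\geq V_++\frac12\|(1-\Pi)D\|$. Differentiate \eqref{GBCH} in a harmonic direction $a'$ and apply $1-\Pi=1-\Pi_0+O(|A|)$. The result is $\mu'(a)a'+O(|b|+|A|^2)|a'|$. By Lemma \ref{LK}, \eqref{Gb} and \eqref{GVplus},
$$
V-V_0\geq c|A|-O(w+|A|^2)\,.
$$
This proves the assertion on a set $\{r\leq c_1\}$.

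By Proposition \ref{Pdia}, $V-V_0\geq c_2$ on the flat connections with $r\geq c_1/2$. On a general product lattice this follows by compactness. Since $V$ is Lipschitz, $V-V_0\geq c_2/2$ at all $U$ with $r(U)\geq c_1$ and ${\rm dist}(U,\Flat)\leq c_3$. Since $r=O(1)$, the assertion holds there too. At the remaining points we claim that $w\geq c_4$. Then the assertion holds with $C$ large, because $V\geq0$.

For a fixed lattice the claim follows by compactness. On the cubic torus, put $U=1$ on a maximal tree of the cube $\{0,\dots,N-1\}^d$. A contractible loop of polynomial length bounds polynomially many plaquettes. Hence the edge variables of the cube are within $O(w)$ of $1$. Those joining opposite faces in direction $l$ are within $O(w)$ of one element $h_l$. The group commutators of the $h_l$ are within $O(w)$ of $1$. \L ojasiewicz's inequality \cite[\S6]{BM} bounds a power of the distance to the zero set of an analytic function on a compact manifold by a multiple of its absolute value. We apply it on $G^d$, which does not depend on $N$. It shows that $(h_l)$ is within $O(w^\alpha)$ of a commuting tuple, where $\alpha=\alpha(G,d)>0$. So ${\rm dist}(U,\Flat)=O(w^\alpha)$ for $w\leq 1$, which proves the claim.
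\qed

Propositions \ref{Plower} and \ref{Pcusp} together give the main estimate
\begin{equation}\label{Gkey}
H\;\geq\;V_0+c\,r-Cg^{1/2}\,.
\end{equation}
This concludes Steps 2 and 3.

\section{Localization and the Low-Lying Spectrum}
\label{Sspec}

\subsection{Comparison with a Model}

Let $g$ be small and put $\varrho=g^{0.49}$. On $\Sl$ we use the coordinates $(a,y)$, where
$$
y=\diff b+\Pi_0\,q(a)\in{\rm im}\,\diff\,.
$$
Define
$$
R=\{|a|\leq\varrho,\ |y|\leq\varrho^2\}\,,\qquad\Tube=\gau\cdot\exp R\,.
$$
By \eqref{Gb}, the set
\begin{equation}\label{GOmega}
\Omega=\{r\leq g^{0.495},\ w\leq g^{0.99}\}
\end{equation}
is contained in the union of the $|\Gamma|$ disjoint translates $z\Tube$.

On $\Ad G$-invariant functions of $(a,y)$ we consider the measure $d\nu=e^{-\langle y,M_0y\rangle/g^2}da\,dy$ and the form
$$
\qf(\phi)=\int\Big(\frac{g^2}2|\partial_a\phi|^2+\frac{g^2}2|\diff^T\partial_y\phi|^2+\frac{|\mu(a)|^2}{2g^2}|\phi|^2\Big)d\nu\,.
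$$
The associated operator is the sum of $K_g$ and an Ornstein-Uhlenbeck operator in $y$. The gap of the latter is the least nonzero singular value of $\diff$. So, for small $g$, the eigenvalue of $\qf$ with number $j$ is $g^{2/3}\varepsilon_j$, and its eigenfunctions do not depend on $y$.

Let $\Phi=\frac12\langle F,MF\rangle$. This is a gauge invariant function near $\Orb_1$.

\begin{Lemma}\label{Lcompare}
Let $\psi=e^{-\Phi/g^2}\phi$ be gauge invariant and supported in $\Tube$. Then, up to a common normalization factor,
\begin{align*}
\|\psi\|^2&=\big(1+O(g^{0.45})\big)\|\phi\|_\nu^2\,,\\
\hf(\psi)-V_0\|\psi\|^2&=\big(1+O(g^{1/6})\big)\,\qf(\phi)+O(g^{0.77})\|\phi\|_\nu^2\,.
\end{align*}
\end{Lemma}
\pf Differentiation gives $\nabla\Phi=D^TMF+O(w^2)$. Hence
$$
|\nabla\Phi|^2=|\Pi F|^2+O(w^3)\,,\qquad\Delta\Phi=2V_++O(w)\,.
$$
We use \eqref{Gsquare} with $X=\nabla\Phi$, together with \eqref{GFw} and \eqref{GVplus}. This shows that $\hf(\psi)-V_0\|\psi\|^2$ equals
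$$
\int\Big[\frac{g^2}2|\nabla\phi|^2+\Big(\frac{|(1-\Pi)F|^2}{2g^2}+O\Big(r^2+w+\frac{w^3}{g^2}\Big)\Big)|\phi|^2\Big]e^{-2\Phi/g^2}dU\,.
$$
The zero-point energy has now been removed, so that small relative errors are harmless.

On $R$ we have $|A|=O(\varrho)$ and $|b|=O(\varrho^2)$. By \eqref{GBCH}, $w=O(\varrho^2)$ and $F=y+\mu(a)+O(\varrho^3)$. So the error term above is $O(\varrho^6/g^2)=O(g^{0.94})$. Since $\Pi-\Pi_0$ and $M-M_0$ are $O(\varrho)$,
$$
(1-\Pi)F=\mu(a)+O(\varrho^3)\,,\qquad2\Phi=\langle y,M_0y\rangle+O(\varrho^5)\,.
$$
The first formula and the Cauchy-Schwarz inequality give
$$
g^{-2}|(1-\Pi)F|^2=\big(1+O(g^{1/6})\big)g^{-2}|\mu(a)|^2+O(g^{0.94-1/6})\,.
$$
The second one shows that the two exponential weights agree up to a factor $1+O(\varrho^5/g^2)=1+O(g^{0.45})$. Finally, the change from $(a,b)$ to $(a,y)$ has constant Jacobian, and
$$
|\partial_A\phi|^2=\big(1+O(\varrho)\big)\big(|\partial_a\phi|^2+|\diff^T\partial_y\phi|^2\big)\,.
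$$
Now apply \eqref{Gslice}.
\qed

\subsection{Decay of Eigenfunctions}

Let $\psi$ be an eigenfunction with eigenvalue $E$, and let $\varphi$ be real, bounded and Lipschitz. Then
$$
\hf(e^\varphi\psi)-E\|e^\varphi\psi\|^2=\frac{g^2}2\int|\nabla\varphi|^2e^{2\varphi}|\psi|^2\,.
$$
Thus a lower bound $H\geq P$ by a function $P$ implies Agmon's inequality
\begin{equation}\label{GAgmon}
\int\Big(P-E-\frac{g^2}2|\nabla\varphi|^2\Big)e^{2\varphi}|\psi|^2\leq0\,.
\end{equation}
The same holds for $K_g$.

\begin{Lemma}\label{Ldecay}
Let $g$ be small.\\
{\rm (a)} A normalized eigenfunction of $H$ with eigenvalue at most $V_0+g^{1/2}$ has mass $O(g^{10})$ on the set where $w\geq\frac12g^{0.99}$ or $r\geq\frac12g^{0.495}$.\\
{\rm (b)} A normalized eigenfunction of $K_g$ with eigenvalue at most $g^{1/2}$ has mass $O(g^{10})$ on the set where $|a|\geq\varrho/2$.
\end{Lemma}
\pf Take $\varphi=g^{-0.005}\min(t,1)$ in \eqref{GAgmon}, with the following three choices of $(P,t)$:
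$$
\Big(\frac{w^2}{2g^2},\,\frac w{g^{0.99}}\Big)\,,\qquad
\Big(V_0+c\,r-Cg^{1/2},\,\frac r{g^{0.495}}\Big)\,,\qquad
\Big(c|a|,\,\frac{|a|}\varrho\Big)\,.
$$
They are admissible by \eqref{GH}, \eqref{Gkey} and Lemma \ref{LK}. The term $g^2|\nabla\varphi|^2$ is $O(g^{0.01})$ in the first case and at most $g$ in the other two. In each case the bracket in \eqref{GAgmon} is at least $g^{1/2}$ where $t\geq\frac18$, and at least $-C$ everywhere. So the mass of $\{t\geq\frac12\}$ is $O\big(g^{-1/2}\exp(-\frac34g^{-0.005})\big)$.
\qed

\subsection{The Spectrum}

\begin{Theorem}\label{Tmain}
Let $G$ be compact, connected and semisimple, and let $\Lambda$ be a product lattice. For every $j$, every electric flux $\chi$ and all small $g$,
\begin{equation}\label{Gmain}
E_j^\chi=V_0+g^{2/3}\varepsilon_j+O(g^{3/4})\,.
\end{equation}
Every corresponding normalized eigenfunction $\psi$ is localized at the central strata:
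\begin{equation}\label{Gloc}
\int r\,|\psi|^2=O(g^{2/3})\,,\qquad\int_{Q\setminus\Omega}|\psi|^2=O(g^{10})\,.
\end{equation}
On the cubic torus all constants are polynomial in $N$.
\end{Theorem}
\pf A state of flux $\chi$ supported in $\bigcup z\Tube$ is determined by its restriction to $\Tube$, and this restriction is an arbitrary gauge invariant function.

For the upper bound, take the first $j+1$ eigenfunctions of $\qf$. Multiply them by an invariant cut-off function which is supported in $R$ and equals $1$ where $|a|\leq\varrho/2$ and $|y|\leq\varrho^2/2$. By Lemma \ref{Ldecay}(b) and the Gaussian decay of $\nu$, this changes the normalized matrices of the scalar product and of $\qf$ by $O(g^4)$. Lemma \ref{Lcompare} and the minimax principle give the upper bound in \eqref{Gmain}. Here we use $\varepsilon_j=O(1)$, which on the cubic torus follows from the scaling in Section \ref{Slimit}. In particular, $E_j^\chi\leq V_0+g^{1/2}$.

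For the lower bound, let $\psi$ be a normalized combination of the first $j+1$ eigenfunctions in the sector $\chi$. Choose a Lipschitz function $\vartheta$ of $r$ and $w$, supported in $\Omega$, with $0\leq\vartheta\leq1$ and $|\nabla\vartheta|=O(1/g)$, which equals $1$ outside the set in Lemma \ref{Ldecay}(a). Then $\|\vartheta\psi\|=1+O(g^4)$ and
$$
\hf(\vartheta\psi)={\rm Re}\,\langle\vartheta^2\psi,H\psi\rangle+\frac{g^2}2\|\psi\nabla\vartheta\|^2\leq E_j^\chi+O(g^4)\,.
$$
Lemma \ref{Lcompare} turns these functions into a $(j+1)$-dimensional space on which
$$
\qf(\phi)\leq\big(E_j^\chi-V_0+O(g^{3/4})\big)\|\phi\|_\nu^2\,.
$$
By the minimax principle, $g^{2/3}\varepsilon_j\leq E_j^\chi-V_0+O(g^{3/4})$. This proves \eqref{Gmain}.

The second estimate in \eqref{Gloc} is contained in Lemma \ref{Ldecay}. For the first one, note that $r\leq|a|+O(\varrho^2)$ on $R$. Moreover, Lemma \ref{LK} gives $c\int|a||\phi|^2d\nu\leq\qf(\phi)=O(g^{2/3})\|\phi\|_\nu^2$.
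\qed

\noindent{\it Remarks:}\\
1. In each flux sector the mass gap is $g^{2/3}(\varepsilon_1-\varepsilon_0)+O(g^{3/4})$. A smooth manifold of minima, with a nondegenerate minimum of the zero-point energy, would give a gap of order $g$, cf.\ \cite{HS}. The exponent $2/3$ is an effect of the singularity.\\
2. For a fixed lattice, we have used only two properties: the central strata are the only minimizers of $V$ on $\Flat$, and the cup product on $H^1(\Lambda,\RR)\neq0$ has no radical. Theorem \ref{Tmain} holds for every lattice with these properties.

\section{Tunnelling between the Central Strata}
\label{Stunnel}

By \eqref{Gmain}, the flux sectors are degenerate to the order considered so far. We now fix the lattice and a character $\chi\neq1$, and determine their splitting. Define the {\it action} of a Lipschitz path in $\Flat$ to be
$$
\int\sqrt{2(V-V_0)}\;|dU|\,.
$$
Let $S_\chi$ be the infimum of the actions of paths in $\Flat$ from $\Orb_1$ to some $\Orb_z$ with $\chi(z)\neq1$. It is positive by Proposition \ref{Pdia}. It is finite because $Z$ lies in a maximal torus and $H_1(\Lambda,\ZZ)$ is free, so that all central strata are joined by abelian flat connections.

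For a gauge invariant function $f$ we have
\begin{equation}\label{Ggst}
\hf(f\psi_0)-E_0\|f\psi_0\|^2=\frac{g^2}2\int|\nabla f|^2\psi_0^2\,.
\end{equation}
The same identity holds for any other Lipschitz function $f$ on $Q$.

\begin{Lemma}\label{Lupper}
$\limsup_{g\to0}\,g\log(E_0^\chi-E_0)\leq-S_\chi$.
\end{Lemma}
\pf For large $\tau$ put $P_\tau=V-V_0+\tau w^2$. By Propositions \ref{Plower} and \ref{Pcusp},
$$
P_\tau\geq c\,r+\tfrac12\tau w^2-C/\tau\,,\qquad H-E_0\geq P_\tau-1/\tau\,,
$$
the latter for $g$ small in dependence on $\tau$. Let $d_\tau$ be the pseudo-distance on $Q$ with line element $\sqrt{2\max(P_\tau,0)}\,|dU|$. Let $s_\tau$ be the least $d_\tau$-distance between central strata with different values of $\chi$. Clearly, $s_\tau\leq S_\chi$.

We claim that $s_\tau\to S_\chi$. Fix a small $\epsilon>0$. An almost minimizing path contains a piece which runs in $\{r\geq\epsilon\}$ and joins the $\epsilon$-neighbourhoods of two strata with different values of $\chi$. For large $\tau$ we have $P_\tau\geq\frac12c\epsilon+\frac12\tau w^2$ on this piece. So its length is bounded, and $\int w\,|dU|=O(\tau^{-1/2})$. A subsequence of these pieces converges to a path in $\Flat$. By lower semicontinuity its action is at most $\liminf s_\tau$. In a compact semialgebraic set, sufficiently close points can be joined by arbitrarily short paths \cite[\S6]{BM}. So the ends can be joined to the two strata within $\Flat$, at a cost which tends to zero with $\epsilon$. This proves the claim.

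Fix a small $\delta>0$ and apply \eqref{GAgmon} with $\varphi=(1-\delta)d_\tau(\cdot,\Cen)/g$. The bracket is at least $1/\tau$ outside a set $\{r\leq C_\delta/\tau\}$. On this set $P_\tau=O(1/\tau)$, so that $d_\tau(\cdot,\Cen)\leq\delta$ if $\tau$ is large. Hence
$$
\int e^{2\varphi}\psi_0^2\leq C_\tau\,e^{2\delta/g}\,.
$$
Choose a Lipschitz function $\vartheta$ which is $1$ on $[0,\frac12s_\tau-\delta]$ and $0$ on $[\frac12s_\tau,\infty)$. For each value $\zeta$ of $\chi$ let $\Cen_\zeta$ be the union of the strata $\Orb_z$ with $\chi(z)=\zeta$. Put
$$
f=\sum\nolimits_\zeta\zeta\,\vartheta\big(d_\tau(\cdot,\Cen_\zeta)\big)\,.
$$
Then $f\psi_0$ has flux $\chi$, and its norm tends to $1$. Where $\nabla f\neq0$, we have $d_\tau(\cdot,\Cen)\geq\frac12s_\tau-\delta$. By \eqref{Ggst},
$$
E_0^\chi-E_0\leq C_{\tau,\delta}\exp\big(-[(1-\delta)(s_\tau-2\delta)-2\delta]/g\big)\,.
$$
Now let $g\to0$, then $\tau\to\infty$, and then $\delta\to0$.
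\qed

For the converse, let $f=\psi^\chi/\psi_0$, where $\psi^\chi$ is a normalized ground state in the sector $\chi$. By \eqref{Ggst},
\begin{equation}\label{Gsplit}
E_0^\chi-E_0=\frac{g^2}2\int|\nabla f|^2\psi_0^2\,.
\end{equation}

\begin{Lemma}\label{Lwell}
On $\Tube$ one has $|\log\psi_0|=O(g^{-0.53})$. There is a constant $\bar f$ with $|\bar f|\to1$ and $\int_\Tube|f-\bar f|^2\leq e^{-c/g}$.
\end{Lemma}
\pf Within distance $O(g^{1.02})$ of $\Tube$ we have $w=O(g^{0.98})$, and hence $|\Delta\psi_0|\leq Cg^{-2.04}\psi_0$. By Harnack's inequality \cite[Thm.~8.20]{GT}, applied after rescaling, $\log\psi_0$ has bounded oscillation on balls of radius $g^{1.02}$ centred in $\Tube$. Up to gauge, any two points of $\Tube$ are joined in $\Tube$ by a path of length $O(g^{0.49})$. So the oscillation on $\Tube$ is $O(g^{-0.53})$. The volume of $\Tube$ is at least a power of $g$, and $\int_\Tube\psi_0^2\to1/|\Gamma|$ by \eqref{Gloc}. This gives the first assertion.

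By \eqref{Gsplit} and Lemma \ref{Lupper}, it follows that $\int_\Tube|\nabla f|^2\leq e^{-c/g}$. Poincar\'e's inequality on the convex set $R$ yields $\bar f$. Finally, $|\bar f|\to1$ because $\int_\Tube|f|^2\psi_0^2\to1/|\Gamma|$ as well.
\qed

\begin{Theorem}\label{Ttunnel}
On every product lattice and for every $\chi\neq1$,
$$
\lim_{g\to0}\,g\log\big(E_0^\chi-E_0\big)=-S_\chi\,.
$$
\end{Theorem}
\pf It remains to prove the lower bound. Fix $0<\delta<1$. Choose a Lipschitz path $U(t)$, $0\leq t\leq1$, in $\Flat$ with action at most $S_\chi+\delta$. The central strata are connected and $V=V_0$ on them. So we may assume that the path runs from $1$ to a cocycle $z$ with $\chi(z)\neq1$.

We transport the trial states of Lemma \ref{Lgauss} along the path. Put $B_t=B_{U(t)}$, $\rho_t=\rho_{U(t)}$ and
$$
Y_t=\exp(B_t\xi)\,U(t)\,.
$$
Then $Y_1=zY_0$. As in the proof of Proposition \ref{Plower}, the Lipschitz constant of $x\mapsto(x^2+g)^{-1/4}$ gives $\|\dot B_t\|=O(g^{1/4})$. Hence $\dot Y_t=\dot U(t)+O(g^{1/5})$ in the right invariant frame.

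We estimate the variation of $\log\psi_0$ along $Y_t$. By \eqref{Ggst} and Lemma \ref{Lgauss},
\begin{equation}\label{Gfisher}
\frac{g^2}2\,\EE\,\big|\nabla\log\sqrt{\rho_t}-\nabla\log\psi_0\big|^2(Y_t)=V(U(t))-V_0+o(1)\,.
\end{equation}
Moreover,
$$
\nabla\log\sqrt{\rho_t}\,(Y_t)=\big(1+O(g^{0.7})\big)B_t^{-1}\nabla\log u(\xi)+O(1)\,.
$$
Here $\|B_t^{-1}\|=O(1/g)$ and $\EE|\nabla\log u|=O(1)$. The path is flat, so that $D\dot U=0$ for almost all $t$. Therefore $B_t^{-1}\dot U=g^{-3/4}\dot U$. It follows that
$$
\EE\,\big|\dot Y_t\cdot\nabla\log\sqrt{\rho_t}\,(Y_t)\big|=o(1/g)\,.
$$
Together with \eqref{Gfisher} and the Cauchy-Schwarz inequality, this gives
$$
\EE\int_0^1\Big|\frac d{dt}\log\psi_0(Y_t)\Big|\,dt\leq\frac{S_\chi+2\delta}g
$$
for small $g$. By Markov's inequality, the total variation of $\log\psi_0(Y_t)$ is at most $(1+\delta)(S_\chi+2\delta)/g$ with probability at least $\delta/2$.

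Next, $r(Y_0)\leq g^{0.745}$ and $w(Y_0)=O(g^{0.995})$, so that $Y_0\in\Tube$. The densities $\rho_t$ are bounded by $g^{-C}$. By Lemma \ref{Lwell}, $\log\psi_0(Y_0)=o(1/g)$, and $|f(Y_0)|\geq\frac12$ with probability tending to $1$. Since $\psi_0(Y_1)=\psi_0(Y_0)$, the function $\log\psi_0(Y_t)$ falls below its initial value by at most half its total variation. Thus there is an event $\cal A$ of probability at least $\delta/3$ on which
$$
|f(Y_0)|\geq\tfrac12\,,\qquad\psi_0(Y_t)^2\geq e^{-(S_\chi+C\delta)/g}\quad\mbox{for all }t\,.
$$
Here the constant in front of $\delta$ does not depend on the path. Now $f(Y_1)=\chi(z)f(Y_0)$. With constants which may depend on the path, we conclude that
\begin{align*}
\frac\delta{12}\,|\chi(z)-1|^2&\leq\EE\big[1_{\cal A}\,|f(Y_1)-f(Y_0)|^2\big]
\leq C'\int_0^1\EE\big[1_{\cal A}\,|\nabla f(Y_t)|^2\big]dt\\
&\leq g^{-C'}e^{(S_\chi+C\delta)/g}\int|\nabla f|^2\psi_0^2\,.
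\end{align*}
In view of \eqref{Gsplit}, the assertion follows by letting $g\to0$ and then $\delta\to0$.
\qed

This completes the programme.

\section{Example: Gauge Group $\SU2$}
\label{Sex}

\paragraph{\boldmath$\Lambda=(\ZZ/N)^3$}
There are eight central strata. Every flat connection is equivalent to one with $U_e={\rm diag}(e^{i\theta_l/2N},e^{-i\theta_l/2N})$ on all edges of direction $l$. The central strata are given by $\theta\in2\pi\ZZ^3$, and all other flat connections have stabilizer ${\rm U}1$. By \eqref{Gtheta},
$$
V-V_0=2\sum_{p\in(\ZZ/N)^3}\big(\omega(2\pi p+\theta)-\omega(2\pi p)\big)\,,\qquad
\omega(\theta)^2=\sum_l4\sin^2\frac{\theta_l}{2N}\,.
$$
This family meets the gauge orbits orthogonally, and $|dU|^2=\frac12N|d\theta|^2$. Hence $S_\chi$ is the infimum of $\int\sqrt{N(V-V_0)}\,|d\theta|$ over paths from $0$ to points $2\pi\nu$ with $\chi(\nu)=-1$. This is the lattice form of the tunnelling action in \cite{BK}. Thus the $\SU2$-strata carry the states, and the ${\rm U}1$-strata carry the tunnelling.

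\paragraph{\boldmath$\Lambda$ a Surface of Genus $s\geq2$}
Here an open dense set of flat connections belongs to the generic stratum. Nevertheless, the low-lying states concentrate on the $2^{2s}$ central strata, for every cell decomposition. Let $\alpha_i,\beta_i\in\lie$ be the periods of $a$ over a symplectic basis of cycles, and let $n_2$ be the number of plaquettes. By \eqref{Gcup},
$$
K_\Lambda=-\frac12\Delta+\frac1{2n_2}\Big|\sum_{i=1}^s[\alpha_i,\beta_i]\Big|^2\,.
$$
The Laplacian is that of the norm on harmonic cochains.

\section{Application: A Scaling Limit on the Torus}
\label{Slimit}

Let $\Lambda=(\ZZ/N)^d$, $d\geq2$, and put
$$
m=(g^2/N^d)^{1/3}\,.
$$
A harmonic cochain with value $a_l$ on the edges of direction $l$ has squared norm $N^d\sum|a_l|^2$. So the substitution $a_l=mx_l$ transforms $K_g$ into $mK$, where
$$
K=-\frac12\Delta+\frac12\sum_{i<l}\big|[x_i,x_l]\big|^2\qquad\mbox{on }L^2(\lie^d)
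$$
does not depend on $N$. Let $\hat\varepsilon_j$ be the eigenvalues of $K$ on invariant functions, and let $k_0$ be its positive normalized ground state.

The variables $x_l$ can be read off from Wilson lines. Let $h_l(U)$ be the holonomy around the $l$-th cycle through the origin. If $h_l$ is close to some $z_l\in Z$, put
$$
x_l(U)=\frac1{mN}\log\big(z_l^{-1}h_l(U)\big)\,,
$$
and put $x_l(U)=0$ otherwise. For an $\Ad G$-invariant function $f$ on $\lie^d$, the function $f(x(U))$ is a gauge invariant observable which preserves the flux.

\begin{Theorem}\label{Tlimit}
There is $\kappa=\kappa(G,d)$ such that the following holds along every sequence $(g,N)$ with $gN^\kappa\to0$.\\
{\rm (a)} For all $j$ and $\chi$, $(E_j^\chi-E_0)/m\to\hat\varepsilon_j-\hat\varepsilon_0$. In particular, the rescaled mass gap in each flux sector tends to $\hat\varepsilon_1-\hat\varepsilon_0>0$.\\
{\rm (b)} For bounded continuous invariant functions $f_0,\dots,f_n$ and $t_1,\dots,t_n>0$,
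\begin{align*}
&\big\langle\psi_0,\,f_0(x)\,e^{-t_1(H-E_0)/m}f_1(x)\cdots e^{-t_n(H-E_0)/m}f_n(x)\,\psi_0\big\rangle\\
&\qquad\longrightarrow\ \big\langle k_0,\,f_0\,e^{-t_1(K-\hat\varepsilon_0)}f_1\cdots e^{-t_n(K-\hat\varepsilon_0)}f_n\,k_0\big\rangle\,.
\end{align*}
The limiting distribution $k_0^2\,dx$ is not Gaussian.
\end{Theorem}
\pf Choose $\kappa$ so large that $g$ is small in the sense of our convention, and that the error in \eqref{Gmain} is $o(m)$. This is possible because $\frac34>\frac23$. Since $g^{2/3}\varepsilon_j=m\hat\varepsilon_j$, assertion (a) follows.

For (b), all vectors lie in the sector $\chi=1$. Let $\psi_0,\psi_1,\dots$ be orthonormal eigenfunctions there. As in the proof of Theorem \ref{Tmain}, cut them off and transfer them to functions $\phi_i$ in $L^2(\nu)$. After a common normalization, the $\phi_i$ are asymptotically orthonormal, and $\qf(\phi_i)/m\to\hat\varepsilon_i$. The gap of the Ornstein-Uhlenbeck operator, divided by $m$, tends to infinity.

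By induction on $i$, the distance of $\phi_i$ from the eigenspace of $\qf/m$ for $\hat\varepsilon_i$ tends to zero. Indeed, $\phi_i$ is asymptotically orthogonal to the lower eigenspaces, because these are asymptotically spanned by its predecessors, and its energy tends to $\hat\varepsilon_i$.

On $R$ we have $|b|=O(\varrho^2)$, and hence $x_l(U)=a_l/m+O(\varrho^2/m)$. The error tends to zero if $\kappa$ is large. So, along subsequences, the matrix elements $\langle\psi_i,f(x)\psi_{i'}\rangle$ converge to those of $f$ in an orthonormal eigenbasis of $K$. Now choose $J$ with $\hat\varepsilon_{J-1}<\hat\varepsilon_J$, and truncate each exponential to the first $J$ eigenvalues. The truncated expressions converge, and their limit does not depend on the subsequence. The error per factor has norm at most $e^{-t_i(\hat\varepsilon_J-\hat\varepsilon_0)}+o(1)$, which is arbitrarily small for large $J$. This proves (b).

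Finally, $\Delta k_0/k_0$ is a polynomial of degree four. For a Gaussian it would be of degree two.
\qed

\noindent{\it Remark:} Let $d=3$ and give the torus side length $L$. Then energies are multiplied by $N/L$, and the mass gap is asymptotic to
$$
g^{2/3}(\hat\varepsilon_1-\hat\varepsilon_0)/L\,.
$$
This is the leading term found in \cite{Lu}, up to the normalization of $g$. The limit at fixed physical volume would require $g^2$ of order $1/\log N$. That regime is not covered here.

\section{Summary}

For the Hamiltonian of lattice Yang-Mills theory we have shown that the weak coupling vacuum is selected, among the flat connections, by the zero-point energy. On $\Sigma\times{\rm T}^k$ this energy is minimal exactly on the central strata, where it has a cusp. These strata are labelled by $H^1(\Lambda,Z)$. For $\SU n$ they are the orbit types with stabilizer $\SU n$ in the classification of \cite{RSV}. They have measure zero, and yet they carry all low-lying states in the limit. The spectrum obeys
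$$
E_j^\chi=V_0+g^{2/3}\varepsilon_j+O(g^{3/4})\,,\qquad E_0^\chi-E_0=e^{-(S_\chi+o(1))/g}\quad(\chi\neq1)\,.
$$
The numbers $\varepsilon_j$ are determined by the cup product, which describes the singularity of the classical vacua at the central strata. The number $S_\chi$ is a distance between these strata. On cubic tori the first formula persists under refinement of the lattice, provided the coupling decreases like a sufficiently high power of the spacing.

Two problems remain open. The first is to determine the minimizers of $V$ on other three-manifolds, where Theorem \ref{Tgeneral} applies but the argument of Section \ref{Sflat} does not. The second is to extend Theorem \ref{Tlimit} to the renormalized scaling of the coupling.

\end{document}
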